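\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\gw}{\omega}
\newcommand{\gG}{\Gamma}
\newcommand{\gD}{\Delta}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\AH}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Symplectic Curvature Flow in the Moser Gauge}
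\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Streets and Tian on short time
existence and uniqueness for symplectic curvature flow. We prescribe the
symplectic form in advance and show that the resulting Moser vector field agrees
to leading order with DeTurck's. The flow then reduces to a strictly parabolic
equation for the almost complex structure alone, and there is no constraint
left to propagate. The same calculation proves their theorem on flows of almost
Hermitian structures.
\end{abstract}


\maketitle

\section{Introduction}

Streets and Tian \cite{ST} extended K\"ahler Ricci flow to symplectic manifolds,
and placed their equation in a family of flows of almost Hermitian structures.
The purpose of this paper is to simplify the proof that these flows are well
posed. We describe the general family first and the symplectic flow second.

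Let $M^{2n}$ be a compact manifold without boundary, and let $(\gw,J)$ be an
almost Hermitian structure with metric $g=\ip{\cdot,\cdot}=\gw(\cdot,J\cdot)$.
Write $N$ for the Nijenhuis tensor and $\N$ for the Chern connection, with
torsion $T$ and curvature $\Omega(X,Y)=[\N_X,\N_Y]-\N_{[X,Y]}$. Summing over an
orthonormal frame $e_a$, set
\[
S(X,Y)=-\ip{\Omega(e_a,Je_a)X,Y},\qquad \KK Y=(\N_{e_a}N)(Je_a,Y).
\]
For an endomorphism $K$ of $TM$ define the two-form
\[
H(K)=\tfrac12\left[\gw(K\cdot,J\cdot)+\gw(J\cdot,K\cdot)\right]
=\tfrac12\left[\ip{K\cdot,\cdot}-\ip{\cdot,K\cdot}\right].
\]
Choose a $(1,1)$-form $Q$ quadratic in $T$, and an endomorphism $\HH$ quadratic
in $N$ which anticommutes with $J$. Here \emph{quadratic} means given by a
universal contraction of two copies of the tensor with $g$ and $J$. The general
flow is
\begin{equation}\label{AH}
\del_t\gw=-S+Q+H(-\KK+\HH),\qquad \del_tJ=-\KK+\HH.
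\end{equation}
Solutions are always understood to be smooth up to $t=0$.

\begin{thm}[{\cite[Theorem 1.1]{ST}}]\label{AHthm}
Every almost Hermitian structure $(\gw_0,J_0)$ on $M$ is the initial value of a
unique family of almost Hermitian structures solving \eqref{AH} on some interval
$[0,\epsilon)$. If $J_0$ is integrable then $J(t)=J_0$ for all $t$. If
$(\gw_0,J_0)$ is K\"ahler then the solution is K\"ahler and solves K\"ahler
Ricci flow.
\end{thm}

\begin{rmk}
In the arXiv version of \cite{ST} the term $H$ is printed with the opposite
sign. The sign above is the one forced by compatibility of $\gw$ and $J$; see
Lemma \ref{tangent} below, or \cite[Lemma 4.3]{ST}.
\end{rmk}

Now suppose that $(\gw,J)$ is \emph{almost K\"ahler}, that is, $d\gw=0$. Let $D$
be the Levi-Civita connection, $\Rc$ its Ricci endomorphism, and
$\gD J=-D^*DJ$. Set
\[
P(X,Y)=\tr\left(J\,\Omega(X,Y)\right),\qquad
\NN=-J(D_{e_a}J)(D_{e_a}J),\qquad \RR=\Rc J-J\Rc.
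\]
The form $P$ is closed by the Bianchi identity. \emph{Symplectic curvature flow}
is the system
\begin{equation}\label{SCF}
\del_t\gw=-P,\qquad \del_tJ=\gD J+\NN+\RR.
\end{equation}

\begin{thm}[{\cite[Theorem 1.6]{ST}}]\label{SCFthm}
Every almost K\"ahler structure $(\gw_0,J_0)$ on $M$ is the initial value of a
unique family of almost K\"ahler structures solving \eqref{SCF} on some interval
$[0,\epsilon)$. This family solves \eqref{AH} with $\HH=0$ and $Q$ given by
\eqref{Qdef}, and that instance of \eqref{AH} preserves the almost K\"ahler
condition. If $J_0$ is integrable then $J(t)=J_0$ and $\gw(t)$ solves K\"ahler
Ricci flow.
\end{thm}

The proof in \cite{ST} rewrites \eqref{SCF} as a perturbed Ricci flow coupled to
$J$, and solves a gauge-fixed version of it among pairs which need be neither
compatible nor closed. One maximum principle argument restores compatibility. A
second restores $d\gw=0$; it requires a formula for $P$ on arbitrary almost
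Hermitian manifolds and an evolution equation for $d\omega$. Dai \cite{Dai1}
uses the same scheme for a more general flow. Recently Fadel, Fowdar, Loubeau,
Moreno and S\'a Earp \cite[Theorem 4.2]{FFLMS} carried out the DeTurck argument
directly in the space of $H$-structures. For $H=U(n)$ this removes the first
maximum principle, but the solution it yields is only known to be almost
Hermitian.

We never allow the form to stop being closed. There is an explicit one-form
$\alpha$, of first order in $(\gw,J)$, with $P=P_0+d\alpha$. Define $V$ by
$\iota_V\gw=\alpha$, as in Moser's trick \cite{Moser}. If $d\gw=0$ then
$-P+L_V\gw=-P_0$. So in the gauge $V$ the first equation of \eqref{SCF} is
solved by
\[
\gw_t=\gw_0-tP_0,
\]
whatever $J$ does. The main point is that, when $\gw$ is held fixed, $V$ has the
same symbol at the initial structure as the DeTurck vector field. The remaining
equation for $J$ is therefore strictly parabolic. Both maximum principles
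disappear, along with the evolution equations for $g$ and $d\gw$. One
linearization on $\mathbb C^n$ supplies the symbols for both theorems, and the
only analytic input is local solvability of strictly parabolic systems.

\begin{rmk}
We have not found this reduction in the literature, but its ingredients have
precedents. The path $\gw_0-tP_0$ is the usual reference path for K\"ahler Ricci
flow \cite{TZ}. The variation of $P$ with $J$ is known to be the differential of
a divergence; this underlies Mohsen's formula (see \cite{Vernier}) and the moment
map picture of \cite{GST}. Flows of $J$ with a fixed symplectic form were studied
by L\^e and Wang \cite{LeWang}, and later by He \cite{He}. The identities of
\S\ref{identities} are known \cite{AD,ST,Kelleher}. In particular Kelleher
\cite[Proposition A]{Kelleher} showed that one may take $\HH=0$, and the type
argument which shortens our derivation is found in \cite{Kelleher}; compare
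\cite{Dai2}. The argument of \S\ref{general} is that of DeTurck \cite{DeTurck}
and Hamilton \cite{Hamilton}, with the vector field chosen in \cite{ST}.
\end{rmk}

The paper is arranged as follows. In \S\ref{background} we fix notation and
state the parabolic theory in the form we need. We compare \eqref{AH} with
\eqref{SCF} in \S\ref{identities} and compute symbols in \S\ref{variations}. The
two theorems are proved in \S\ref{general} and \S\ref{symplectic}. We do not
treat the long time existence criteria of \cite{ST}.

\section{Background on Almost Hermitian Structures and Parabolic Systems}
\label{background}

The Chern connection is the unique connection with $\N\gw=0$, $\N J=0$ and
$T^{1,1}=0$ \cite{Gauduchon}. For any torsion-free connection $D$,
\begin{equation}\label{Nij}
\begin{split}
N(X,Y)&=[JX,JY]-[X,Y]-J[JX,Y]-J[X,JY]\\
&=(D_{JX}J)Y-(D_{JY}J)X-J(D_XJ)Y+J(D_YJ)X.
\end{split}
\end{equation}
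Since $N(JX,Y)=N(X,JY)=-JN(X,Y)$ and $\N J=0$, the endomorphism $\KK$
anticommutes with $J$, and $S$ is a $(1,1)$-form. For an endomorphism $B$ we
write $B^{\pm}=\frac12(B\mp JBJ)$ for the parts which commute and anticommute
with $J$.

Almost Hermitian structures $u=(\gw,J)$ are the sections of a bundle $\AH\to M$
with fibre $GL(2n,\mathbb R)/U(n)$.

\begin{lemma}\label{tangent}
A pair $(\psi,K)$, consisting of a two-form and an endomorphism, is tangent to
the fibre of $\AH$ at $(\gw,J)$ if and only if $JK+KJ=0$ and $\psi-H(K)$ is of
type $(1,1)$.
\end{lemma}

\begin{proof}
These are the linearizations of $J^2=-1$ and $\gw(J\cdot,J\cdot)=\gw$. Their
solutions form a space of dimension $2n^2+n^2$, which is the dimension of the
fibre.
\end{proof}

Thus the right side $\FF(u)$ of \eqref{AH} is tangent to $\AH$. So is $L_Yu$ for
every vector field $Y$.

We use the following classical theorem (see \cite[Chapter 15]{Taylor} or
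\cite{Huang}). Let $\del_tv=F_t(v)$ be a second order system for sections of a
vector bundle over $M$, with $F_t$ smooth in all its arguments near the $2$-jet
of a smooth section $v_0$. Suppose that the linearization of $F_0$ at $v_0$ has
principal part $g_0^{pq}\del_p\del_q$, acting componentwise, for a Riemannian
metric $g_0$. Then there is a smooth solution with $v(0)=v_0$ for a short time,
and any two such solutions agree for small $t$. A change of variables extends
this to moving fibre bundles.

\begin{lemma}\label{parabolic}
Let $\ZZ_t$ be a smooth family of subbundles of a fibre bundle over $M$, and let
$u_0$ be a section of $\ZZ_0$. Let $F_t$ be a smooth second order operator which
assigns a vertical vector field along $u$ to each section $u$ of $\ZZ_t$ near
$u_0$. Suppose that
\begin{enumerate}
\item $(\del_t,F_t(u))$ is tangent to $\ZZ=\bigcup_t\{t\}\times\ZZ_t$;
\item on variations tangent to $\ZZ_0$, the linearization of $F_0$ at $u_0$ has
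principal part $g_0^{pq}\del_p\del_q$.
\end{enumerate}
Then $\del_tu=F_t(u)$, $u(0)=u_0$, has a short time solution by sections of
$\ZZ_t$, and any two such solutions agree for small $t$.
\end{lemma}

\begin{proof}
Let $E$ be the vertical tangent bundle of $\ZZ_0$ along $u_0$. Extend $u_0$ to a
section of $\ZZ$ for small $t$. Fibrewise exponential maps about this section
give a smooth family of fibre-preserving open embeddings $c_t$ of a neighborhood
of the zero section of $E$ into $\ZZ_t$, with $c_0(0)=u_0$. For $u=c_t(v)$ the
equation reads
\[
\del_tv=(dc_t)^{-1}\big[F_t(c_t(v))-(\del_tc_t)(v)\big].
\]
By (1) the bracket is tangent to the fibre of $\ZZ_t$, so the right side is
defined. The principal part is conjugated by $dc_0$ and hence is unchanged. Now
apply the classical theorem.
\end{proof}

\section{Curvature Identities for Almost K\"ahler Structures}\label{identities}

In this section $d\gw=0$. Let $\tau(X,Y,Z)=\ip{(D_XJ)Y,Z}$. This tensor is skew
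in $Y,Z$, and its cyclic sum is $d\gw=0$. Because $D_XJ$ anticommutes with $J$,
it vanishes when one of $Y,Z$ has type $(1,0)$ and the other has type $(0,1)$.
By the cyclic identity it also vanishes when $X$ has type opposite to both. So
$\tau$ has type $(3,0)+(0,3)$: all its traces vanish, and $J$ may be moved
freely from one argument to another. Then \eqref{Nij} gives
\begin{equation}\label{Ntau}
\ip{N(X,Y),Z}=2\tau(X,Y,JZ)-2\tau(Y,X,JZ)=-2\tau(JZ,X,Y).
\end{equation}
Put $\eta_X=\frac12(D_XJ)J$. The connection $D+\eta$ preserves $g$ and $J$, and
by \eqref{Ntau} its torsion is $\frac14N$. Hence $\N=D+\eta$. Also by
\eqref{Ntau},
\begin{equation}\label{eta}
\ip{\eta_ZX,Y}=-\tfrac14\ip{N(X,Y),Z}.
\end{equation}

\begin{lemma}\label{type}
Any two-tensor which is quadratic in a tensor of type $(3,0)+(0,3)$ has type
$(1,1)$.
\end{lemma}

\begin{proof}
The rotation $e^{\pi J/3}$ preserves $g$ and $J$ and acts by $-1$ on tensors of
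type $(3,0)+(0,3)$. It therefore fixes the two-tensor. But it acts by
$e^{\pm2\pi i/3}$ on tensors of type $(2,0)$ and $(0,2)$.
\end{proof}

Define
\begin{equation}\label{Qdef}
Q(X,Y)=\tr\left(J[\eta_X,\eta_Y]\right)+\ip{[\eta_{e_a},\eta_{Je_a}]X,Y}.
\end{equation}
On any almost Hermitian manifold $N$ has type $(3,0)+(0,3)$ and is linear in
$T$. So if we take \eqref{eta} as the definition of $\eta$ there, $Q$ is a
$(1,1)$-form quadratic in $T$, and is an admissible choice in \eqref{AH}.

\begin{prop}\label{same}
On an almost K\"ahler manifold,
\[
\gD J+\NN+\RR=-\KK,\qquad -P=-S+Q+H(-\KK).
\]
\end{prop}

\begin{proof}
Let $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$, let $A$ be the skew endomorphism
$R(e_a,Je_a)$, and put $CY=(D^2_{e_a,Y}J)e_a$. The first Bianchi identity gives
$R(e_a,Y)Je_a=\frac12AY$. Since $(D_{e_a}J)e_a=0$, commuting derivatives gives
$CY=[R(e_a,Y),J]e_a$, that is,
\[
C=\tfrac12A+J\Rc,\qquad C^*=-\tfrac12A-\Rc J.
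\]
Applying $D_{e_a}$ to $\tau(e_a,Y,Z)+\tau(Y,Z,e_a)+\tau(Z,e_a,Y)=0$ yields
\begin{equation}\label{Weitz}
\gD J=C-C^*=A+J\Rc+\Rc J.
\end{equation}
By \eqref{Ntau}, $\ip{\KK Y,Z}=2(\N_{e_a}\tau)(Z,e_a,Y)$. Replacing $\N$ by $D$
turns this into $2\ip{CZ,Y}$, with an error quadratic in $\tau$. By Lemma
\ref{type} the error commutes with $J$, whereas $\KK$ anticommutes with $J$.
Therefore
\[
-\KK=-2(C^*)^-=A^-+\RR.
\]
Applying $\gD$ to $J^2=-1$ shows that $(\gD J)^+=-\NN$. With \eqref{Weitz} this
gives $\gD J+\NN=(\gD J)^-=A^-$, which proves the first identity. As $A^-$ is
skew and $\RR$ is symmetric, we also obtain $H(-\KK)=\ip{A^-\cdot,\cdot}$.

Since $D=\N-\eta$, we have
$R(X,Y)=\Omega(X,Y)-(d^\N\eta)(X,Y)+[\eta_X,\eta_Y]$. The middle term
anticommutes with $J$ and the other two commute with it, so
\[
\Omega(X,Y)=R(X,Y)^+-[\eta_X,\eta_Y].
\]
Taking the two traces and using the pair symmetry of $R$,
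\begin{equation}\label{PS}
\begin{split}
P(X,Y)&=-\ip{AX,Y}-\tr\left(J[\eta_X,\eta_Y]\right),\\
S(X,Y)&=-\ip{A^+X,Y}+\ip{[\eta_{e_a},\eta_{Je_a}]X,Y}.
\end{split}
\end{equation}
Subtracting gives $S-P=Q+\ip{A^-\cdot,\cdot}$, which is the second identity.
\end{proof}

In the K\"ahler case \eqref{Weitz} and \eqref{PS} give $P=S=2\ip{J\Rc\cdot,\cdot}$,
so $\del_t\gw=-P$ is K\"ahler Ricci flow with the normalization
$\del_tg=-2\operatorname{Ric}$.

\section{Variations of Almost Hermitian Structures}\label{variations}

Fix a torsion-free connection $D^0$. Following \cite{ST}, associate to
$u=(\gw,J)$ the vector field
\[
\XX(u)=(D^0_{e_a}J)Je_a.
\]
In local coordinates write $\N=d+\gG$. The conditions defining $\N$ are linear
equations for $\gG$, and they show that $\gG$ is linear in $\del u$ with
coefficients depending only on the value of $u$. The same is true of $N$ and
$T$, and of $\XX$ up to terms without derivatives of $u$. Consequently the
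coefficients of the highest derivatives in $\gG$, $\XX$, $\FF$ and $L_{\XX}u$ at
a point depend only on the value of $u$ at that point. We may therefore find all
principal parts by linearizing at a constant structure on $\mathbb R^{2n}$, with
$D^0$ the coordinate derivative.

\begin{prop}\label{symbol}
Let $u$ be constant and let $v=(\gw',J')$ be a variation of $u$. Denote
linearizations in the direction $v$ by primes, and put $W=\XX'$. Then
\begin{enumerate}
\item $\FF'+L_Wu=\gD v$;
\item if $\gw'=0$, then $\tr(J\gG')=\iota_W\gw$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose linear complex coordinates with $g_{j\bar l}=\delta_{jl}$. Then
$\gw_{j\bar l}=i\delta_{jl}$ and $\gD=2\del_k\del_{\bar k}$, and for any
bilinear $B$ we have
$B(e_a,Je_a)=-iB(\del_k,\del_{\bar k})+iB(\del_{\bar k},\del_k)$. By Lemma
\ref{tangent} a variation is determined by the components $(h,b)$, where
\[
\gw'_{j\bar l}=ih_{j\bar l},\qquad J'\del_{\bar j}=2i\,b_{lj}\del_l.
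\]
For a real vector field $Y$, the variation $L_Yu$ has components
\begin{equation}\label{Lie}
h_{j\bar l}=\del_jY^l+\del_{\bar l}\overline{Y^j},\qquad
b_{lj}=\del_{\bar j}Y^l.
\end{equation}
The definition of $\XX$ gives $W^l=2\del_kb_{lk}$.

Write $\gG'_p\del_q=\gamma_{pq}^r\del_r$. Linearizing $\N J=0$ gives
$\gamma_{j\bar k}^l=\del_jb_{lk}$. Linearizing $T^{1,1}=0$ and then $\N\gw=0$
gives
\begin{equation}\label{gamma}
\gamma_{\bar kj}^l=\del_jb_{lk},\qquad
\gamma_{kj}^l=\del_kh_{j\bar l}-\del_{\bar l}\overline{b_{jk}}.
\end{equation}
By \eqref{Nij},
$N'(\del_{\bar k},\del_{\bar j})=4(\del_{\bar k}b_{lj}-\del_{\bar j}b_{lk})\del_l$
and $N'(\del_k,\del_{\bar j})=0$. Hence
\begin{align*}
-S'_{j\bar l}&=-2i\big(\del_k\gamma_{\bar kj}^l-\del_{\bar k}\gamma_{kj}^l\big)
=i\big(\gD h_{j\bar l}-\del_jW^l-\del_{\bar l}\overline{W^j}\big),\\
-\KK'\del_{\bar j}&=i\,\del_kN'(\del_{\bar k},\del_{\bar j})
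=2i\big(\gD b_{lj}-\del_{\bar j}W^l\big)\del_l.
\end{align*}
The quadratic terms $Q$ and $\HH$ have zero linearization, and $H$ has no
$(1,1)$ part. Comparing with \eqref{Lie} proves (1).

If $\gw'=0$ then $h=0$ and $H(J')=0$, so $b_{lj}=b_{jl}$. By \eqref{gamma},
\[
\tr(J\gG'_{\bar k})=i\big(\gamma_{\bar kj}^j-\overline{\gamma_{kj}^j}\big)
=2i\,\del_jb_{jk}=iW^k=\gw(W,\del_{\bar k}).
\]
Both one-forms in (2) are real, so this proves (2).
\end{proof}

\section{Parabolic Flows of Almost Hermitian Structures}\label{general}

We will use the following consequence of the diffeomorphism invariance of $\FF$.
If $\phi_t$ are diffeomorphisms with $\del_t\phi_t=-Y_t\circ\phi_t$, and
$u=\phi_t^*\tilde u$, then $\del_tu=\phi_t^*(\del_t\tilde u-L_Y\tilde u)$. Hence
\begin{equation}\label{gauge}
\del_tu=\FF(u)\quad\Longleftrightarrow\quad
\del_t\tilde u=\FF(\tilde u)+L_Y\tilde u.
\end{equation}

\begin{proof}[Proof of Theorem \ref{AHthm}]
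\emph{Existence.} By Proposition \ref{symbol}(1), Lemma \ref{parabolic} applies
with $\ZZ_t=\AH$ to
\begin{equation}\label{DT}
\del_t\tilde u=\FF(\tilde u)+L_{\XX(\tilde u)}\tilde u,\qquad \tilde u(0)=u_0.
\end{equation}
Pulling back its solution by the flow of $-\XX(\tilde u)$ solves \eqref{AH}.

\emph{Uniqueness.} Given a solution $u(t)$ of \eqref{AH}, consider the equation
\begin{equation}\label{phi}
\del_t\phi=-\XX(\phi_*u)\circ\phi,\qquad \phi_0=\id.
\end{equation}
Its right side is $-d\phi\big((\widetilde D_{e_a}J)Je_a\big)$, where
$\widetilde D=\phi^*D^0$. The Christoffel symbols $G$ of $\widetilde D$ are
symmetric, and equal $(d\phi)^{-1}\del^2\phi$ plus terms of lower order in
$\phi$. Symmetry gives $G(e_a,Je_a)=0$, so
\[
(\widetilde D_{e_a}J)Je_a=(\del_{e_a}J)Je_a-G(e_a,e_a).
\]
Thus \eqref{phi} reads $\del_t\phi=g^{pq}\del_p\del_q\phi+(\text{lower order})$.
Lemma \ref{parabolic}, applied to the bundle $M\times M\to M$, gives a solution,
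which consists of diffeomorphisms for small $t$. By \eqref{gauge}, $\phi_*u$
solves \eqref{DT}, so $\phi_*u=\tilde u$ for small $t$. Then \eqref{phi} says
that $\phi$ is the flow of $-\XX(\tilde u)$. So for small $t$, $u$ is the
solution constructed above. If two solutions agree on $[0,s)$ and are defined at
$s$, they agree at $s$ by continuity, and beyond $s$ by restarting the argument
there. They therefore agree on their common interval of definition.

\emph{The integrable case.} If $J_0$ is integrable, take
$\ZZ_t=\{(\gw,J)\in\AH: J=J_0\}$. On its sections $\KK=\HH=0$, so $\FF$ is
tangent to $\ZZ_t$. Variations with $J'=0$ have $W=0$, so Proposition
\ref{symbol}(1) and Lemma \ref{parabolic} give a solution of \eqref{AH} with
$J(t)=J_0$ for a short time. By uniqueness and restarting, $J(t)=J_0$ throughout.

The K\"ahler case is treated at the end of \S\ref{symplectic}.
\end{proof}

\section{Symplectic Curvature Flow}\label{symplectic}

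Fix an almost K\"ahler structure $u_0=(\gw_0,J_0)$, with Chern connection $\N^0$,
curvature $\Omega^0$ and form $P_0$. If $u=(\gw,J)$ is almost Hermitian and $J$
is close to $J_0$, then $U=\frac12(1-JJ_0)$ is invertible and $JU=UJ_0$. So
$U^{-1}\circ\N\circ U$ is a connection preserving $J_0$, and
\[
\beta=U^{-1}\circ\N\circ U-\N^0
\]
is a one-form with values in endomorphisms commuting with $J_0$. Define a
one-form $\alpha(u)$ and a vector field $V(u)$ by
\[
\alpha=\tr(J_0\beta),\qquad \iota_V\gw=\alpha.
\]

\begin{lemma}\label{Moser}
One has $P=P_0+d\alpha$. On variations with $\gw'=0$, the linearizations of $V$
and $\XX$ at $u_0$ have the same principal part.
\end{lemma}

\begin{proof}
We have $U^{-1}\Omega U=\Omega^0+d^{\N^0}\beta+\beta\wedge\beta$. Multiply by
$J_0$ and take the trace. Since $\N^0J_0=0$ and $\tr(J_0[\beta_X,\beta_Y])=0$,
this gives $P=P_0+d\alpha$. In coordinates,
\[
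\alpha=\tr(J\gG)+\tr(J_0U^{-1}dU)-\tr(J_0\gG^0).
\]
At $u_0$ we have $U=1$. The linearization of the middle term therefore has
principal part $-\frac12\tr(J_0\,dJ'\,J_0)=\frac12d\tr J'$, which is zero
because $J'$ anticommutes with $J_0$. The last term is independent of $u$. The
claim now follows from Proposition \ref{symbol}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{SCFthm}]
Take $\HH=0$ and $Q$ as in \eqref{Qdef}. By Proposition \ref{same}, on almost
K\"ahler structures $\FF=(-P,-\KK)$ is the right side of \eqref{SCF}. So an
almost K\"ahler family solves \eqref{SCF} if and only if it solves \eqref{AH},
and uniqueness follows from Theorem \ref{AHthm}.

For existence, put
\[
\gw_t=\gw_0-tP_0,\qquad \ZZ_t=\{(\gw,J)\in\AH:\gw=\gw_t\}.
\]
For small $t$ the form $\gw_t$ is symplectic. The projection $(\gw,J)\mapsto\gw$
is fibrewise an equivariant map of homogeneous spaces, hence a fibration over
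the nondegenerate two-forms. So $\ZZ_t$ is a smooth family of subbundles of
$\AH$. We apply Lemma \ref{parabolic} to
\[
F(u)=\FF(u)+L_{V(u)}u.
\]
This vector field is tangent to $\AH$. Every section of $\ZZ_t$ is almost
K\"ahler, so by Cartan's formula and Lemma \ref{Moser} the first component of
$F(u)$ is
\[
-P+d\,\iota_V\gw_t=-P+d\alpha=-P_0=\del_t\gw_t.
\]
This is hypothesis (1). Variations tangent to $\ZZ_0$ have $\gw'=0$, so Lemma
\ref{Moser} allows us to replace $V$ by $\XX$ in the principal part. Hypothesis
(2) then follows from Proposition \ref{symbol}(1). We obtain a solution
$\tilde u=(\gw_t,\tilde J(t))$ of $\del_t\tilde u=F(\tilde u)$. Let $\phi_t$ be
the flow of $-V(\tilde u)$. Then $\phi_t^*\tilde u$ solves \eqref{AH} by
\eqref{gauge}, and its two-form $\phi_t^*\gw_t$ is closed. It is the required
solution of \eqref{SCF}.

By uniqueness, any solution of this instance of \eqref{AH} which is almost
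K\"ahler at one time remains so for a short time afterwards. Since $d\gw=0$ is a
closed condition, it remains so for as long as it exists. Finally, if $J_0$ is
integrable then $J(t)=J_0$ by the integrable case of Theorem \ref{AHthm}. The
solution is then K\"ahler, and $\del_t\gw=-P$ is K\"ahler Ricci flow.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{AHthm}]
If $u_0$ is K\"ahler, the solution just constructed is K\"ahler, so $T=N=0$
along it. It therefore solves \eqref{AH} for every choice of $Q$ and $\HH$. By
uniqueness and restarting, the solution of \eqref{AH} is K\"ahler and solves
K\"ahler Ricci flow throughout its interval of existence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} V. Apostolov and T. Dr\u{a}ghici, \emph{The curvature and the
integrability of almost-K\"ahler manifolds: a survey}, Fields Inst. Commun.
\textbf{35} (2003), 25--53.

\bibitem{Dai1} S. Dai, \emph{A curvature flow unifying symplectic curvature flow
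and pluriclosed flow}, arXiv:1311.7191.

\bibitem{Dai2} S. Dai, \emph{Lower order tensors in non-K\"ahler geometry and
non-K\"ahler geometric flow}, arXiv:1503.06299.

\bibitem{DeTurck} D. DeTurck, \emph{Deforming metrics in the direction of their
Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{FFLMS} D. Fadel, U. Fowdar, E. Loubeau, A. J. Moreno and H. N. S\'a
Earp, \emph{Flows of geometric structures II}, arXiv:2607.23231.

\bibitem{GST} O. Garc\'ia-Prada, D. Salamon and S. Trautwein, \emph{Complex
structures, moment maps, and the Ricci form}, arXiv:1805.00536.

\bibitem{Gauduchon} P. Gauduchon, \emph{Hermitian connections and Dirac
operators}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), 257--288.

\bibitem{Hamilton} R. Hamilton, \emph{The formation of singularities in the
Ricci flow}, Surveys in Differential Geometry II, International Press, 1995,
7--136.

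\bibitem{He} W. He, \emph{Evolve nondegenerate two forms}, arXiv:1510.08798.

\bibitem{Huang} H. Huang, \emph{The Cauchy problem for fully nonlinear parabolic
systems on manifolds}, arXiv:1506.05030.

\bibitem{Kelleher} C. L. Kelleher, \emph{Symplectic curvature flow revisited},
arXiv:1808.09510.

\bibitem{LeWang} H. V. L\^e and G. Wang, \emph{Anti-complexified Ricci flow on
compact symplectic manifolds}, J. Reine Angew. Math. \textbf{530} (2001), 17--31.

\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans.
Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{ST} J. Streets and G. Tian, \emph{Symplectic curvature flow}, J. Reine
Angew. Math. \textbf{696} (2014), 143--185. Numbering refers to arXiv:1012.2104.

\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III:
Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{TZ} G. Tian and Z. Zhang, \emph{On the K\"ahler-Ricci flow on
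projective manifolds of general type}, Chinese Ann. Math. Ser. B \textbf{27}
(2006), 179--192.

\bibitem{Vernier} C. Vernier, \emph{Almost-K\"ahler smoothings of compact
complex surfaces with $A_1$ singularities}, arXiv:1806.07773.

\end{thebibliography}

\end{document}
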